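\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=28truemm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conv}{Conventions}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Accumulation of periodic points around an irrationally indifferent fixed point in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the closure and the asymptotic distribution of the periodic points of an automorphism of the open unit disk with an irrationally indifferent fixed point, over a complete non-archimedean field of characteristic $p>0$.
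The periodic points equidistribute, with integral multiplicities, on a locally finite family of Cantor sets and parabolic cycles.
The sum of the multiplicities is the ramification index of the reduction, when this index is finite.
For the polynomial $\lambda z+z^{2}$, this solves a problem of Lindahl and Rivera-Letelier.
In that case we also compute the exact speed of convergence, and we show that the limit Cantor set of $(1+T)z+z^{2}$ defines a totally ramified $\Z_{p}$-extension of $\mathbf{F}_{p}((T))$ for odd $p$.
\end{abstract}

\section*{Introduction}

Over a $p$-adic field, Lubin (\cite{lu}) and Rivera-Letelier (\cite{ri}) have described the periodic points of an automorphism of infinite order of the open unit disk as the zeros of one analytic function, the iterative logarithm.
In particular, a smaller disk contains only finitely many of them.
In characteristic $p$, small divisors already appear in dimension one (\cite{hy}), and an irrationally indifferent fixed point need not be linearizable (\cite{li}, \cite{re}).
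A smaller disk may then contain infinitely many periodic points, and the iterative logarithm no longer locates them.

In this article, we work over an algebraically closed field $K$ of characteristic $p>0$, complete for a valuation $v$, with valuation ring $\cO$ and open unit disk $D$.
We study a power series
\[
f(z)=\lambda z+\cdots\in\cO[[z]],
\]
where $\lambda$ is a unit that is not a root of unity and whose reduction has finite order $q$.
If the reduction of $\lambda$ has infinite order, then $0$ is the only periodic point in $D$ (\cite[Lemma 2.1]{lr}), so nothing is lost by the last assumption.
The minimal period of a non-zero periodic point in $D$ is of the form $qp^{n}$.

The closest earlier work is that of Lindahl and Rivera-Letelier (\cite{lr}).
They proved that a point of minimal period $qp^{n}$ with $n\ge 1$ has valuation at most
\[
r=\frac{p-1}{qp}\,v(\lambda^{q}-1),
\]
and related the case of equality to the ramification of the reduction of $f$.
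For $f=\lambda z+z^{2}$ with $p$ odd and $q=1$, they showed that $D$ contains exactly one cycle $\Pi_{n}$ of minimal period $p^{n}$ for each $n\ge 1$, and that all these cycles lie on the sphere $v(z)=r$.
They asked how the cycles are distributed on this sphere, and specifically whether the measures
\[
\frac{1}{p^{n}}\sum_{x\in\Pi_{n}}\delta_{x}
\]
converge, for instance on the Berkovich projective line (\cite[Problem 1.3]{lr}).

We prove that they do.
The limit is carried by points of $K$: although the sphere is not compact, the cycles converge to a Cantor set in it.
This is a case of a theorem that holds for every $f$ as above.
We put
\[
\Psi_{n}=\frac{f^{qp^{n}}(z)-z}{f^{qp^{n-1}}(z)-z},\qquad
\nu_{n}=\frac{1}{qp^{n}}\sum_{x\in D}\ord_{x}(\Psi_{n})\,\delta_{x}.
\]
The iteration of $f$ extends to an action of $G=\Z/q\Z\times\Z_{p}$ on $D$.
Every orbit $\Lambda$ of $G$ is a cycle or a Cantor set, and carries a unique invariant probability measure $\omega_{\Lambda}$.

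\begin{thm}[{Theorems \ref{thmequi}, \ref{thmindex}}]
\label{thmintro}
There exist a set $\mathcal{L}$ of orbits of $G$ in $D$ and integers $m(\Lambda)\ge 1$ for $\Lambda\in\mathcal{L}$ with the following properties.
\begin{enumerate}
\item For $s>0$, the disk $B_{s}=\{v(z)\ge s\}$ contains at most $r/s$ elements of $\mathcal{L}$.
\item The finite elements of $\mathcal{L}$ are the cycles of multiplier $1$.
The closure of the set of periodic points in $D$ is the union of this set and the infinite elements of $\mathcal{L}$.
\item On every $B_{s}$, the measures $\nu_{n}$ converge weakly to $\sum_{\Lambda\in\mathcal{L}}m(\Lambda)\omega_{\Lambda}$.
\item Let $i_{n}+1$ be the order at $0$ of the reduction of $f^{qp^{n}}(z)-z$.
If the limit $e=\lim_{n}(p-1)i_{n}/(qp^{n+1})$ is finite, then $\sum_{\Lambda\in\mathcal{L}}m(\Lambda)=e$.
\end{enumerate}
\end{thm}

\noindent
The set $\mathcal{L}$ is exactly the obstruction to the $p$-adic construction of the iterative logarithm: the sequence defining it converges uniformly on $B_{s}$ if and only if $B_{s}$ contains no element of $\mathcal{L}$ (Proposition \ref{proplog}).

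The reduction of $f$ is called minimally ramified if $i_{n}=q(1+p+\cdots+p^{n})$ for all $n$.
This holds for the quadratic polynomial above, and in this case everything can be computed.

\begin{thm}[{Theorem \ref{thmmin}, Corollary \ref{corquad}}]
\label{thmintromin}
Suppose that $p$ is odd and that the reduction of $f$ is minimally ramified.
Then $D$ contains a unique cycle $\Pi_{n}$ of minimal period $qp^{n}$ for each $n\ge 1$, and these cycles converge to a Cantor set $\Lambda$ and equidistribute to $\omega_{\Lambda}$.
The multiplier $\mu_{n}$ of $\Pi_{n}$ satisfies
\[
v(\mu_{n}-1)=2(p-1)(2p-1)^{n-1}v(\lambda^{q}-1),
\]
and for every $x\in\Lambda$ we have
\[
\max_{y\in\Pi_{n}}v(x-y)=r+qr\Bigl(1-\frac{2}{p}\Bigr)(2p-1)^{n-1}.
\]
\end{thm}

\noindent
The denominator in the last formula has an arithmetic consequence.

\begin{thm}[{Theorem \ref{thmgal}}]
Let $p$ be odd, let $E=\mathbf{F}_{p}((T))\subset K$, and let $f=(1+T)z+z^{2}$.
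Then $E(\Pi_{n})/E$ is cyclic and totally ramified of degree $p^{n}$.
The Galois action on $\Lambda$ defines a totally ramified $\Z_{p}$-extension of $E$, and the points of $\Lambda$ are transcendental over $E$.
\end{thm}

The proof of Theorem \ref{thmintro} compares two computations of a multiplier.
Let $x$ have minimal period $qp^{m}$ and multiplier $\mu$.
On the one hand, $\mu-1$ is divisible by the product of the differences between $x$ and the other points of its cycle.
Since the cycle clusters at $m$ different scales, $v(\mu-1)$ is at least of the order of $mp^{m}$.
On the other hand, for every $n>m$ the value $\Psi_{n}(x)$ is a power of $\mu-1$, because we are in characteristic $p$.
The extra factor $m$ forces each later $\Psi_{n}$ to vanish very near $x$.
As $\Psi_{n}$ vanishes on a bounded number of cycles in $B_{s}$, the periodic points in $B_{s}$ form a relatively compact set.
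Convergence of the measures then follows from a monotonicity property and from Sen's theorem (\cite{se}).
For Theorem \ref{thmintromin}, we make the same comparison exact by using the symmetry of the resultant of two cycles.

The article is organized as follows.
Section \ref{secprel} introduces the action of $G$ and the measures $\nu_{n}$.
In Section \ref{seclim}, we construct $\mathcal{L}$ and prove Theorem \ref{thmintro} (1)--(3).
We relate $\mathcal{L}$ to the ramification of the reduction in Subsection \ref{ssindex} and to the iterative logarithm in Subsection \ref{sslog}.
Section \ref{secone} contains the computations for an orbit of multiplicity one and the application to the Galois action.
We do not obtain exact rates of convergence for orbits of higher multiplicity.

\begin{conv}
The field $K$, the series $f$, and the integer $q$ are as above, and the valuation $v\colon K\to\mathbf{R}\cup\{\infty\}$ is non-trivial.
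The disk $D$ is the maximal ideal of $\cO$ with its metric topology.
A bar denotes reduction modulo $D$, and $f^{a}$ denotes an iterate of $f$.
For $n\ge 0$, we put
\[
N_{n}=qp^{n},\quad F_{n}=f^{N_{n}}(z)-z,\quad
\beta=v(\lambda^{q}-1),\quad \kappa=1-\frac{1}{p},\quad r=\frac{\kappa\beta}{q}.
\]
We have $0<\beta<\infty$ and $F_{n}'(0)=(\lambda^{q}-1)^{p^{n}}\ne 0$.
The set of periodic points of $f$ in $D$ is denoted by $\Per(f)$.
For $x\in D$ and $t>0$, we put $B(x,t)=\{y\in D\mid v(y-x)\ge t\}$ and $B_{t}=B(0,t)$.
Numbered references to \cite{lr} follow its arXiv version.
\end{conv}

\section{Iterates and their fixed points}
\label{secprel}

This section collects the basic properties of the series $F_{n}$ and of their zeros.

\subsection{Valuations of power series}

For $h=\sum_{i}h_{i}(z-x)^{i}\in\cO[[z]]$ with $x\in D$ and for $t>0$, we put
\[
v_{x,t}(h)=\inf_{i}\,(v(h_{i})+it)=\inf_{y\in B(x,t)}v(h(y)),
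\]
and we put $v_{x,\infty}(h)=v(h(x))$.
We recall the following consequences of the Weierstrass preparation theorem.
Let $h\ne 0$ and $s>0$.
Then $h$ has finitely many zeros in $B_{s}$, and it is the product of the corresponding linear factors and an element of $\cO[[z]]$ whose valuation on $B_{s}$ is a constant $c\ge 0$.
Hence
\begin{equation}
\label{eqjensen}
v_{x,t}(h)=c+\sum_{y\in B_{s}}\ord_{y}(h)\min\{t,v(x-y)\}
\qquad (x\in B_{s},\ s\le t\le\infty).
\end{equation}
If $\bar{h}\ne 0$, then $h$ has exactly $\ord_{0}(\bar{h})$ zeros in $D$ counted with multiplicity, and $c=0$ when $B_{s}$ contains all of them.

\begin{lem}
\label{lemcontr}
Let $g\in z\cO[[z]]$, $x\in D$, $t>0$, and $\delta\ge 0$.
If $v_{x,t}(g-z)\ge t+\delta$, then the $p$-th iterate of $g$ satisfies $v_{x,t}(g^{p}-z)\ge t+p\delta$.
\end{lem}

\begin{proof}
We put $\Delta h=h\circ g-h$.
Since $v_{x,t}(g-x)\ge t$, we have $v_{x,t}(\Delta((z-x)^{i}))\ge it+\delta$ for every $i$.
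Thus $v_{x,t}(\Delta h)\ge v_{x,t}(h)+\delta$ for every $h\in\cO[[z]]$.
In characteristic $p$, we have $\Delta^{p}h=h\circ g^{p}-h$.
We apply this to $h=z-x$.
\end{proof}

Since $v_{0,s}(F_{0})\ge s+\min\{\beta,s\}$, Lemma \ref{lemcontr} gives
\begin{equation}
\label{eqdisp}
v_{0,s}(F_{n})\ge s+p^{n}\min\{\beta,s\}\qquad (s>0,\ n\ge 0).
\end{equation}

\subsection{Profinite iteration}

The series $f$ is a bijective isometry of $D$.
Hence $v(f^{a}(x)-f^{b}(x))\ge v(F_{n}(x))$ for integers $a\equiv b \bmod N_{n}$.
By (\ref{eqdisp}), we can define $f^{a}\in z\cO[[z]]$ for
\[
a\in G=\varprojlim_{n}\Z/N_{n}\Z=\Z/q\Z\times\Z_{p}
\]
as a limit that is uniform on each $B_{s}$.
This is a continuous action of $G$ on $D$ by isometries fixing $0$.
In the following, an \textit{orbit} means an orbit of $G$.
Orbits are compact, and the functions $v(x)$ and $v(F_{n}(x))$ are constant on them.
For an orbit $\Lambda$, let $\omega_{\Lambda}$ be the image of the Haar probability measure of $G$.

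\begin{lem}[{cf.\ \cite[Lemma 2.1]{lr}}]
\label{lemorbit}
Let $x\in D-\{0\}$.
\begin{enumerate}
\item For $a\in G$, we have
\[
v(f^{a}(x)-x)=\begin{cases} v(x) & (a\notin qG),\\ v(F_{j}(x)) & (a\in N_{j}G-N_{j+1}G).\end{cases}
\]
\item Either $x$ has minimal period $N_{m}$ for some $m\ge 0$, or $G$ acts freely on the orbit of $x$, which is then a Cantor set.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $a\notin qG$, then $f^{a}(x)/x$ reduces to $\bar{\lambda}^{a}\ne 1$.
For each $t$, the set of $a\in G$ with $v(f^{a}(x)-x)\ge t$ is a closed subgroup.
An element of $N_{j}G-N_{j+1}G$ generates the same closed subgroup as $N_{j}$, and the second case follows.

(2) By (1), the stabilizer of $x$ is a closed subgroup of $qG\simeq\Z_{p}$.
\end{proof}

A non-zero point of minimal period $N_{m}$ is said to have \textit{level} $m$.
Its multiplier is $1+F_{m}'(x)$.
We call $x$ \textit{parabolic} if $F_{m}'(x)=0$.
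As the multiplier reduces to $1$, this is equivalent to its being a root of unity.

\subsection{Measures attached to the periodic points}

The next lemma is a form in characteristic $p$ of the classical relation between dynatomic polynomials and multipliers (cf.\ \cite{mv}).

\begin{lem}[{cf.\ \cite[Lemma 2.2]{lr}}]
\label{lemcong}
For $n\ge 1$, the quotient $\Psi_{n}=F_{n}/F_{n-1}$ lies in $\cO[[z]]$, and $\Psi_{n}\equiv (F_{n-1}')^{p-1}\bmod F_{n-1}$.
\end{lem}

\begin{proof}
We put $F=F_{n-1}$ and $\Delta h=h(z+F)-h(z)$.
Then $\Delta h\equiv Fh'\bmod F^{2}$.
Hence $\Delta(Fh)=Fh_{1}$ with $h_{1}\equiv F'h\bmod F$.
The assertion follows from $F_{n}=\Delta^{p}z=\Delta^{p-1}F$.
\end{proof}

\begin{defn}
For $n\ge 1$ and $x\in D$, we put
\[
\nu_{n}=\frac{1}{N_{n}}\sum_{y\in D}\ord_{y}(\Psi_{n})\,\delta_{y},
\qquad u_{n}(x)=\frac{v(\Psi_{n}(x))}{N_{n}}.
\]
\end{defn}

We will use Sen's theorem (\cite[Theorem 1]{se}) in the following form.
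If $g=w+\cdots\in K[[w]]$ has infinite order under composition, then
\[
\ord_{0}(g^{p^{j}}(w)-w)\equiv\ord_{0}(g^{p^{j-1}}(w)-w)\bmod p^{j}\qquad (j\ge 1).
\]

\begin{lem}
\label{lembasic}
Let $n\ge 1$.
\begin{enumerate}
\item If $F_{m}(x)=0$ with $m<n$, then $u_{n}(x)=\kappa\, v(F_{m}'(x))/N_{m}$.
In particular, $u_{n}(0)=r$.
\item The zeros of $\Psi_{n}$ in $D$ are the points of level $n$ and the parabolic points of level $<n$.
\item The measure $\nu_{n}$ is $G$-invariant, and the mass of every orbit is an integer.
\item Let $s>0$ and put $c_{n}(s)=r-\int_{B_{s}}v(y)\,d\nu_{n}(y)$.
Then $0\le c_{n}(s)\le r$ and $\nu_{n}(B_{s})\le r/s$.
For $x\in B_{s}$ and $s\le t\le\infty$, we have
\begin{equation}
\label{eqpot}
\frac{v_{x,t}(\Psi_{n})}{N_{n}}=c_{n}(s)+\int_{B_{s}}\min\{t,v(x-y)\}\,d\nu_{n}(y).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(1) We put $\mu=1+F_{m}'(x)$.
Then $F_{n-1}'(x)=\mu^{p^{n-1-m}}-1=F_{m}'(x)^{p^{n-1-m}}$.
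By Lemma \ref{lemcong}, we have $\Psi_{n}(x)=F_{m}'(x)^{(p-1)p^{n-1-m}}$.

(2) This follows from (1).

(3) Since $f$ is an automorphism commuting with its iterates, $\ord_{y}(F_{j})$ is constant along cycles for each $j$.
Thus $\nu_{n}$ is invariant.
A cycle of level $n$ has $N_{n}$ points, and its mass is an integer.
If $y$ is parabolic of level $m<n$, then $p^{n-m}$ divides $\ord_{y}(\Psi_{n})$, by Sen's theorem applied to the expansion of $f^{N_{m}}$ at $y$.
The cycle of $y$ has $N_{m}$ points, so its mass is again an integer.

(4) We apply (\ref{eqjensen}) to $\Psi_{n}$ and determine the constant from $u_{n}(0)=r$.
The inequality $c_{n}(s)\ge 0$ gives $s\,\nu_{n}(B_{s})\le r$.
\end{proof}

\begin{rem}
\label{rembound}
By (3) and (4), every zero of $\Psi_{n}$ has valuation $\le r$.
This is the bound of \cite[Lemma 2.3]{lr}, which is also obtained there by evaluating $\Psi_{n}$ at $0$.
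\end{rem}

\section{Limit orbits}
\label{seclim}

In this section, we prove Theorem \ref{thmintro} (1)--(3).

\subsection{Lower bound for multipliers}

\begin{prop}
\label{propkey}
Let $x$ be a point of level $m$.
Then, for every $n>m$, we have
\[
u_{n}(x)\ge \frac{m\kappa^{2}}{q}\min\{\beta,v(x)\}.
\]
\end{prop}

\begin{proof}
The series $F_{m}$ is divisible in $\cO[[z]]$ by $\prod_{0\le a<N_{m}}(z-f^{a}(x))$.
For $0\le j<m$, there are $\kappa p^{m-j}$ integers $0<a<N_{m}$ divisible by $N_{j}$ and not by $N_{j+1}$.
By Lemma \ref{lemorbit} (1) and (\ref{eqdisp}), we obtain
\[
v(F_{m}'(x))\ge\sum_{0<a<N_{m}}v(f^{a}(x)-x)
\ge\sum_{j=0}^{m-1}\kappa p^{m-j}\cdot p^{j}\min\{\beta,v(x)\}.
\]
The right-hand side is $m\kappa p^{m}\min\{\beta,v(x)\}$.
We conclude by Lemma \ref{lembasic} (1).
\end{proof}

\begin{cor}
\label{cornear}
Let $t\ge s>0$.
There exists $n_{0}=n_{0}(s,t)$ with the following property.
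If $x\in B_{s}$ is a zero of $\Psi_{m}$ with $m\ge n_{0}$, then $\Psi_{n}$ has a zero in $B(x,t)$ for every $n>m$.
\end{cor}

\begin{proof}
If $x$ is parabolic, then $x$ itself is a zero of $\Psi_{n}$.
Otherwise $x$ has level $m$.
If $\Psi_{n}$ has no zero in $B(x,t)$, then $u_{n}(x)\le r+tr/s$ by Lemma \ref{lembasic} (4).
By Proposition \ref{propkey}, this bounds $m$ in terms of $s$ and $t$.
\end{proof}

\subsection{Finiteness and multiplicities}

\begin{defn}
\begin{enumerate}
\item An orbit is a \textit{limit orbit} if it contains the limit of a convergent sequence $(x_{i})$ in $D$ such that $\Psi_{n_{i}}(x_{i})=0$ and $n_{i}\to\infty$.
Let $\mathcal{L}$ be the set of limit orbits.
\item For an orbit $\Lambda$ and $t>0$, the $t$-\textit{tube} around $\Lambda$ is $\Lambda(t)=\bigcup_{x\in\Lambda}B(x,t)$.
\item For $s>0$, let $X_{s}$ be the closure of the set of all zeros in $B_{s}$ of the series $\Psi_{n}$ for $n\ge 1$.
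\end{enumerate}
\end{defn}

A $t$-tube is a finite disjoint union of disks $B(x,t)$, which are permuted transitively by $G$.
If $t\ge s$, then $B_{s}$ is partitioned by $t$-tubes.
By Remark \ref{rembound}, we have $0\notin X_{s}$.

\begin{prop}
\label{propfin}
Let $t\ge s>0$.
\begin{enumerate}
\item The set $X_{s}$ is compact.
\item If $\Lambda\subset B_{s}$ is a limit orbit, then $\nu_{n}(\Lambda(t))\ge 1$ for all large $n$.
The disk $B_{s}$ contains at most $r/s$ limit orbits.
\item For all large $n$, every zero of $\Psi_{n}$ in $B_{s}$ lies in the $t$-tube around a limit orbit contained in $B_{s}$.
\item The finite limit orbits are exactly the parabolic cycles.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a $t$-tube in $B_{s}$ that contains a zero of $\Psi_{m}$ for some $m\ge n_{0}(s,t)$.
By Corollary \ref{cornear} and Lemma \ref{lembasic} (3), its mass for $\nu_{n}$ is at least $1$ for every $n>m$.
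Since $\nu_{n}(B_{s})\le r/s$, there are at most $r/s$ such tubes.

(1) The series $\Psi_{m}$ with $m<n_{0}(s,t)$ have finitely many zeros in $B_{s}$.
Hence $X_{s}$ is covered by finitely many disks $B(x,t)$.
This holds for all $t\ge s$, and $K$ is complete.

(2) The $t$-tube around a limit orbit is one of the tubes considered above.
Finitely many distinct orbits have disjoint $t$-tubes when $t$ is large, and the bound follows.

(3) Otherwise, by (1), a sequence of zeros lying outside these tubes and with indices tending to infinity would converge.
Its limit lies on a limit orbit in $B_{s}$, which is a contradiction.

(4) A parabolic cycle is a limit orbit by Lemma \ref{lembasic} (2).
Conversely, let $\Lambda\subset B_{s}$ be a finite limit orbit and let $x\in\Lambda$.
By (2), we have $\nu_{n}(B(x,t))\ge 1/\sharp\Lambda$ for large $n$.
Then $u_{n}(x)\ge t/\sharp\Lambda$ by (\ref{eqpot}).
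Since $t$ is arbitrary, Lemma \ref{lembasic} (1) shows that $x$ is parabolic.
\end{proof}

\begin{prop}
\label{propmult}
Let $\Lambda\subset B_{s}$ be a limit orbit.
There exists an integer $m(\Lambda)\ge 1$ such that, for every $t\ge s$ for which $\Lambda(t)$ contains no other limit orbit, we have $\nu_{n}(\Lambda(t))=m(\Lambda)$ for all large $n$.
\end{prop}

\begin{proof}
Fix $x\in\Lambda$.
We first prove that $v_{x,t}(\Psi_{n})/N_{n}$ converges for every finite $t\ge s$.
We put $\delta_{n}=v_{x,t}(F_{n})-t$.
By (\ref{eqdisp}) and Lemma \ref{lemcontr}, we have $\delta_{n}\ge 0$ and $\delta_{n+1}\ge p\delta_{n}$ for large $n$.
By Lemma \ref{lembasic} (4), we have
\[
\delta_{n}-\delta_{n-1}=v_{x,t}(\Psi_{n})\le N_{n}(r+tr/s).
\]
Thus $\delta_{n}/p^{n}$ is eventually non-decreasing and is bounded.
It therefore converges, and so does $(\delta_{n}-\delta_{n-1})/N_{n}$.

By Proposition \ref{propfin} (3), two tubes as in the statement have the same mass for large $n$.
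It is thus enough to treat one value of $t$.
Since $\Lambda$ is compact, the function $v(x-y)$ of $y\in\Lambda$ takes only finitely many values in a bounded interval.
Hence we can choose $t$ as in the statement and $t'>t$ such that $B(x,t)\cap\Lambda\subset B(x,t')$.
By Proposition \ref{propfin} (3) applied to $t'$, all zeros of $\Psi_{n}$ in $B(x,t)$ lie in $B(x,t')$ when $n$ is large.
Then (\ref{eqpot}) gives
\[
\frac{v_{x,t'}(\Psi_{n})-v_{x,t}(\Psi_{n})}{N_{n}}=(t'-t)\,\nu_{n}(B(x,t)).
\]
Therefore $\nu_{n}(B(x,t))$ converges.
By invariance, $\nu_{n}(\Lambda(t))$ converges as well.
Its values are integers, and they are positive for large $n$ by Proposition \ref{propfin} (2).
\end{proof}

We call $m(\Lambda)$ the \textit{multiplicity} of $\Lambda$, and we put
\[
\nu=\sum_{\Lambda\in\mathcal{L}}m(\Lambda)\,\omega_{\Lambda}.
\]

\subsection{Equidistribution}

\begin{thm}
\label{thmequi}
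Let $s>0$.
\begin{enumerate}
\item The disk $B_{s}$ contains at most $r/s$ limit orbits.
Each of them is a parabolic cycle or a Cantor set, and every parabolic cycle is a limit orbit.
\item The closure of $\Per(f)$ is the disjoint union of $\Per(f)$ and the infinite limit orbits.
\item For every continuous function $\varphi\colon X_{s}\to\mathbf{R}$, we have
\[
\lim_{n\to\infty}\int_{X_{s}}\varphi\,d\nu_{n}=\int_{X_{s}}\varphi\,d\nu.
\]
If $\varphi$ is locally constant, then the two integrals are equal for all large $n$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is contained in Proposition \ref{propfin} and Lemma \ref{lemorbit} (2).

(2) Limit orbits lie in the closure of $\Per(f)$.
A non-periodic point of the closure is a limit of distinct periodic points in some $B_{s}$.
Their levels tend to infinity, because each $F_{n}$ has finitely many zeros in $B_{s}$.
Hence the point lies on a limit orbit, which is infinite.

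(3) Let $T\subset B_{s}$ be a $t$-tube with $t\ge s$.
By Propositions \ref{propfin} (3) and \ref{propmult}, we have
\[
\nu_{n}(T)=\sum_{\Lambda\in\mathcal{L},\ \Lambda\subset T}m(\Lambda)=\nu(T)
\]
for large $n$.
Both measures are invariant, so they also agree on each disk $B(x,t)$ of $T$.
A locally constant function on the compact set $X_{s}$ is a finite linear combination of characteristic functions of such disks.
This proves the last assertion.
The first follows by uniform approximation, since the masses are bounded by $r/s$.
\end{proof}

\begin{rem}
The restrictions of $\nu_{n}$ and $\nu$ to $B_{s}$ are supported on $X_{s}$, and the inclusion of $X_{s}$ in the Berkovich projective line is continuous.
Hence these restrictions also converge weakly as measures on the Berkovich projective line.
\end{rem}

The infinite limit orbits can be recognized from the speed of recurrence.

\begin{cor}
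Let $x\in D$ be a non-periodic point.
If $x$ lies on no limit orbit, then there exist real numbers $A$ and $B$ such that $v(F_{n}(x))=Ap^{n}+B$ for all large $n$.
If $x$ lies on a limit orbit, then $v(F_{n}(x))/p^{n}\to\infty$.
\end{cor}

\begin{proof}
Let $s=v(x)$.
We have $v(F_{n}(x))=v(F_{n-1}(x))+N_{n}u_{n}(x)$.
In the first case, $x\notin X_{s}$, and the functions $v(y)$ and $v(x-y)$ are locally constant on $X_{s}$.
By (\ref{eqpot}) and Theorem \ref{thmequi} (3), the sequence $u_{n}(x)$ is eventually constant.
If $x\in\Lambda\in\mathcal{L}$, then we apply Theorem \ref{thmequi} (3) to the functions $\min\{t,v(x-y)\}$ and let $t\to\infty$.
This gives
\[
\liminf_{n}u_{n}(x)\ge\int v(x-y)\,d\omega_{\Lambda}(y)\ge\sum_{j\ge 0}\frac{\kappa}{N_{j}}v(F_{j}(x)),
\]
and the sum diverges by (\ref{eqdisp}).
\end{proof}

\section{Ramification and the iterative logarithm}

We compare the limit orbits with two classical invariants of $f$.

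\subsection{The number of limit orbits}
\label{ssindex}

We put $i_{n}=\ord_{0}(\bar{F}_{n})-1\in\Z_{\ge 1}\cup\{\infty\}$.
These are the lower ramification numbers of $\bar{f}^{q}$.
The argument of Lemma \ref{lemcontr} for the $z$-adic valuation gives $i_{n+1}\ge pi_{n}$.

\begin{defn}[{cf.\ \cite{wi}}]
The \textit{ramification index} of $\bar{f}$ is
\[
e=\lim_{n\to\infty}\frac{\kappa\, i_{n}}{N_{n}}\in(0,\infty].
\]
\end{defn}

For $q=1$, this is the absolute ramification index of the local field that Wintenberger (\cite{wi}) attaches to $\bar{f}$ by the theory of fields of norms, when $\bar{f}$ has infinite order.
Sufficient conditions for its finiteness are given in \cite{ke} and \cite{ls}.
We do not need these results.

\begin{thm}
\label{thmindex}
If $e<\infty$, then $\sum_{\Lambda\in\mathcal{L}}m(\Lambda)=e$, and the closure of $\Per(f)$ is compact.
\end{thm}

\begin{proof}
The integers $\nu_{n}(D)=(i_{n}-i_{n-1})/N_{n}$ converge to $e$, so they are equal to $e$ for large $n$.
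Hence $\nu(D)\le e$ by Theorem \ref{thmequi} (3), and $\mathcal{L}$ is finite.
Choose $0<s\le\beta$ such that $B_{s}$ contains all limit orbits.

Let $x\in D-B_{s}$ be a zero of $\Psi_{m}$.
It is not parabolic, so it has level $m$.
We apply Proposition \ref{propfin} (3) to the disk $B_{v(x)}$ and to $s$-tubes.
For large $n$, every zero $y$ of $\Psi_{n}$ then satisfies $v(y)\ge s$ or $v(y)<v(x)$.
In both cases $v(x-y)\le v(x)$.
Since $\bar{\Psi}_{n}\ne 0$, we obtain
\[
u_{n}(x)=\int_{D}v(x-y)\,d\nu_{n}(y)\le e\,v(x).
\]
As $v(x)<\beta$, Proposition \ref{propkey} gives $m\le qe/\kappa^{2}$.

Thus $\nu_{m}$ is supported on $B_{s}$ for large $m$, and $\nu(D)=\nu(B_{s})=e$.
Only finitely many periodic points lie outside the compact set $X_{s}$.
\end{proof}

\begin{exa}
Let $q=1$.
For $f=\lambda z+z^{p}$, we have $f'=\lambda$.
There is no parabolic point, and $u_{n}(x)=r$ for every point $x$ of level $<n$.
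By Proposition \ref{propkey}, the levels occurring in $B_{s}$ are bounded.
Hence $\mathcal{L}=\emptyset$, and $e=\infty$ by Theorem \ref{thmindex}.
This shows that the hypothesis $e<\infty$ cannot be dropped.
For $f=\lambda z+z^{p+1}$, the fixed point $(1-\lambda)^{1/p}$ is parabolic, so finite limit orbits do occur.
\end{exa}

\subsection{Convergence of the iterative logarithm}
\label{sslog}

Since $\lambda$ is not a root of unity, there is a unique formal series $h=z+\cdots\in K[[z]]$ with $h\circ f=\lambda h$.
We put
\[
\xi=\frac{h}{h'},\qquad \xi_{n}=\frac{F_{n}}{\lambda^{N_{n}}-1}.
\]
Then $\xi\circ f=f'\xi$.
The coefficients of $h^{-1}(Yh(z))$ are polynomials in $Y$, and $\lambda^{N_{n}}\to 1$.
Taking the derivative at $Y=1$, we see that $\xi_{n}\to\xi$ coefficient by coefficient.
In characteristic $0$, the same limit is the iterative logarithm of \cite{lu} and \cite{ri}, up to a constant factor.

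\begin{prop}
\label{proplog}
Let $s>0$.
\begin{enumerate}
\item The sequence $(\xi_{n})$ converges uniformly on $B_{s}$ if and only if $B_{s}$ contains no limit orbit.
\item If $B_{s}$ contains an infinite limit orbit, then the series $\xi$ does not converge on $B_{s}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\xi_{n}=\xi_{n-1}\Psi_{n}/\Psi_{n}(0)$.
Suppose that $B_{s}$ contains no limit orbit.
By Proposition \ref{propfin} (2), the same is true of $B_{s'}$ for some $0<s'<s$.
By Proposition \ref{propfin} (3), the series $\Psi_{n}$ has no zero in $B_{s'}$ for large $n$.
Thus $v_{0,s'}(\xi_{n})$ is eventually constant.
Together with the convergence of the coefficients, this gives $v_{0,s}(\xi_{n}-\xi)\to\infty$.

Conversely, suppose that the sequence converges uniformly on $B_{s}$.
Its limit $\xi$ is non-zero, so $v_{0,s}(\xi_{n}-\xi_{n-1})>v_{0,s}(\xi_{n-1})$ for large $n$.
Then $v_{0,s}(\Psi_{n}/\Psi_{n}(0)-1)>0$, and $\Psi_{n}$ has no zero in $B_{s}$.

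(2) We may assume that $s$ is the valuation of the points of the infinite limit orbit.
If $\xi$ converges on $B_{s}$, then $\xi\circ f=f'\xi$ shows that it vanishes at every non-parabolic periodic point of $B_{s}$.
There are infinitely many such points by Theorem \ref{thmequi} (1) and (2).
This contradicts $\xi\ne 0$.
\end{proof}

\section{Computation in multiplicity one}
\label{secone}

When a single cycle of each level approaches a limit orbit, the estimate of Proposition \ref{propkey} can be replaced by an equality.

\subsection{A recurrence for the multipliers}

\begin{lem}
\label{lemrec}
Let $1\le n_{1}\le n_{2}$.
For each $n\ge n_{1}$, let $\Pi_{n}$ be a cycle of level $n$ with multiplier $\mu_{n}$.
We put $b_{n}=v(\mu_{n}-1)$ and write $\Psi_{n}=U_{n}\prod_{y\in\Pi_{n}}(z-y)$.
Assume the following two conditions:
\begin{itemize}
\item[(a)] There is $c\in\mathbf{R}$ such that $v(U_{n}(x))=cN_{n}$ for all $n\ge n_{1}$ and all $x\in\bigcup_{l\ge n_{1}}\Pi_{l}$.
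\item[(b)] The functions $v(x)$ and $v(F_{j}(x))$ for $j<n_{1}$ are constant on $\bigcup_{l\ge n_{2}}\Pi_{l}$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item We have $v(\Psi_{j}(x))=\kappa b_{j}$ for $n>j\ge n_{1}$ and $x\in\Pi_{n}$.
Consequently, the numbers $d_{-1}=v(x)$ and $d_{j}=v(F_{j}(x))$ for $x\in\Pi_{n}$ with $n\ge n_{2}$ and $n>j$ do not depend on $n$, and $d_{j}-d_{j-1}=\kappa b_{j}$ for $j\ge n_{1}$.
\item For $n\ge n_{2}$, we have $b_{n}=cN_{n}+d_{n-1}+S_{n}$, where
\[
S_{n}=\sum_{0<a<N_{n}}v(f^{a}(x)-x)=(q-1)p^{n}d_{-1}+\sum_{j=0}^{n-1}\kappa p^{n-j}d_{j}\qquad (x\in\Pi_{n}).
\]
\item For $n\ge n_{2}$, we have $b_{n+1}=(2p-1)b_{n}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in\Pi_{n}$ and $y\in\Pi_{j}$.
By (a) and since $f$ is an isometry, both $u_{j}(x)$ and $u_{n}(y)$ are equal to
\[
c+\frac{1}{N_{j}N_{n}}\sum_{x'\in\Pi_{n}}\sum_{y'\in\Pi_{j}}v(x'-y').
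\]
By Lemma \ref{lembasic} (1), we have $u_{n}(y)=\kappa b_{j}/N_{j}$.
This proves the first assertion, and the others follow from (b).

(2) For $x\in\Pi_{n}$, we have $\mu_{n}-1=F_{n}'(x)=F_{n-1}(x)\Psi_{n}'(x)$.
By (a), the valuation of $\Psi_{n}'(x)$ is $cN_{n}+S_{n}$.
The formula for $S_{n}$ follows from Lemma \ref{lemorbit} (1).

(3) We have $S_{n+1}=pS_{n}+(p-1)d_{n}$.
Hence, by (1) and (2),
\[
b_{n+1}-pb_{n}=d_{n}-pd_{n-1}+(p-1)d_{n}=p(d_{n}-d_{n-1})=(p-1)b_{n}. \qedhere
\]
\end{proof}

\begin{thm}
Let $\Lambda$ be an infinite limit orbit of multiplicity $1$, and let $T=\Lambda(t)$ with $t$ sufficiently large.
Then, for all large $n$, the tube $T$ contains a unique cycle $\Pi_{n}$ of level $n$, and the multipliers of these cycles satisfy
\[
v(\mu_{n+1}-1)=(2p-1)\,v(\mu_{n}-1)<\infty.
\]
\end{thm}

\begin{proof}
Let $\Lambda\subset B_{s}$, and let $t\ge s$ be such that $T$ contains no other limit orbit.
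Then $T$ contains no parabolic point.
For large $n$ we have $\nu_{n}(T)=1$, so the zeros of $\Psi_{n}$ in $T$ are simple and form one cycle $\Pi_{n}$ of level $n$.
With the notation of Lemma \ref{lemrec}, equation (\ref{eqpot}) gives
\[
\frac{v(U_{n}(x))}{N_{n}}=c_{n}(s)+\int_{B_{s}-T}v(x-y)\,d\nu_{n}(y)\qquad (x\in T).
\]
The right-hand side is constant on each disk of $T$, and hence on $T$ by invariance.
It is eventually independent of $n$ by Theorem \ref{thmequi} (3).
Thus (a) holds for some $n_{1}$.
The functions $v(x)$ and $v(F_{j}(x))$ for $j<n_{1}$ are finite and constant on $\Lambda$, and therefore on a tube around $\Lambda$.
This tube contains $\Pi_{n}$ for large $n$, which gives (b).
\end{proof}

\subsection{The minimally ramified case}

Following \cite{lr}, we say that $\bar{f}$ is \textit{minimally ramified} if $i_{n}=q(1+p+\cdots+p^{n})$ for all $n\ge 0$.
We put
\begin{equation}
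\label{eqdt}
d_{n}=r+qr(2p-1)^{n}\quad (n\ge 0),\qquad
t_{n}=r+qr\Bigl(1-\frac{2}{p}\Bigr)(2p-1)^{n-1}\quad (n\ge 1).
\end{equation}

\begin{thm}
\label{thmmin}
Suppose that $p$ is odd and that $\bar{f}$ is minimally ramified.
\begin{enumerate}
\item For each $n\ge 0$, there is a unique cycle $\Pi_{n}$ of level $n$, and it is not parabolic.
There is a unique limit orbit $\Lambda$.
It is a Cantor set contained in the sphere $v(z)=r$, and
\[
\frac{1}{N_{n}}\sum_{x\in\Pi_{n}}\delta_{x}\longrightarrow\omega_{\Lambda}.
\]
\item For $n\ge 1$, the multiplier $\mu_{n}$ of $\Pi_{n}$ satisfies $v(\mu_{n}-1)=2(p-1)(2p-1)^{n-1}\beta$.
\item Let $n\ge 0$ and let $x\in\Lambda\cup\bigcup_{l>n}\Pi_{l}$.
Then $v(F_{n}(x))=d_{n}$.
If $n\ge 1$, then $\max_{y\in\Pi_{n}}v(x-y)=t_{n}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The series $F_{0}$ has $q+1$ zeros in $D$, and $0$ is a simple one.
The others contain a cycle of $q$ points, so they form one cycle $\Pi_{0}$ and are simple.
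Suppose that the zeros of $F_{n-1}$ are simple.
By Lemma \ref{lembasic} (2), the zeros of $\Psi_{n}$ have level $n$.
There are $i_{n}-i_{n-1}=N_{n}$ of them counted with multiplicity, so they form one cycle $\Pi_{n}$ and are simple.
By induction, there is no parabolic point, and $\nu_{n}$ is the uniform probability measure on $\Pi_{n}$.
Since $e=1$, Theorems \ref{thmequi} and \ref{thmindex} give the unique limit orbit and the convergence.

The series $\Psi_{n}$ is $\prod_{y\in\Pi_{n}}(z-y)$ times a unit of $\cO[[z]]$.
From $u_{n}(0)=r$ we get $v(x)=r$ on $\Pi_{n}$ for $n\ge 1$, and hence on $\Lambda$.

(2) In the same way, $v(F_{0}'(0))=\beta$ shows that the points of $\Pi_{0}$ have valuation $\beta/q>r$.
Hence $v(F_{0}(x))=(q+1)r$ whenever $v(x)=r$.
Lemma \ref{lemrec} therefore applies with $n_{1}=n_{2}=1$ and $c=0$.
It gives
\[
b_{1}=(q+1)r+(q-1)pr+(p-1)(q+1)r=2pqr=2(p-1)\beta
\]
and $b_{n}=(2p-1)^{n-1}b_{1}$.

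(3) By continuity, we may assume that $x\in\Pi_{l}$ with $l>n$.
By Lemma \ref{lemrec} (1), we have
\[
v(F_{n}(x))=(q+1)r+\kappa\sum_{j=1}^{n}b_{j}=(q+1)r+qr\bigl((2p-1)^{n}-1\bigr)=d_{n}.
\]
So the notation (\ref{eqdt}) agrees with that of Lemma \ref{lemrec}, where $d_{-1}=r$.

Let $n\ge 1$, and let $y_{0}\in\Pi_{n}$ realize $t=\max_{y\in\Pi_{n}}v(x-y)$.
Then $v(x-y)=\min\{t,v(y_{0}-y)\}$ for all $y\in\Pi_{n}$.
We put
\[
\Phi(\tau)=\sum_{y\in\Pi_{n}}\min\{\tau,v(y_{0}-y)\}.
\]
By Lemma \ref{lemrec} (1), we have $\Phi(t)=v(\Psi_{n}(x))=\kappa b_{n}$.
The function $\Phi$ is strictly increasing.
It has slope $p$ on $[d_{n-2},d_{n-1}]$ by Lemma \ref{lemorbit} (1), and $\Phi(d_{n-1})=d_{n-1}+S_{n}=b_{n}$.
Since $b_{n}=2pqr(2p-1)^{n-1}$, we have $d_{n-1}-b_{n}/p^{2}=t_{n}$.
For $p\ge 3$, we have $(1-2/p)(2p-1)>1$, and hence
\begin{equation}
\label{eqbetween}
d_{n-2}<t_{n}<d_{n-1}.
\end{equation}
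Therefore $\Phi(t_{n})=b_{n}-b_{n}/p=\Phi(t)$, and $t=t_{n}$.
\end{proof}

\begin{cor}[{Solution of \cite[Problem 1.3]{lr}}]
\label{corquad}
Let $p$ be odd and let $f=\lambda z+z^{2}$ with $0<v(\lambda-1)<\infty$.
Let $\Pi_{n}$ be the cycle of minimal period $p^{n}$ in $D$ for $n\ge 1$.
Then the measures $p^{-n}\sum_{x\in\Pi_{n}}\delta_{x}$ converge weakly, both on $K$ and on the Berkovich projective line.
The limit is the invariant probability measure on a Cantor set $\Lambda\subset K$, on which $f$ is topologically conjugate to the translation by $1$ of $\Z_{p}$.
\end{cor}

\begin{proof}
For odd $p$, the polynomial $z+z^{2}$ is minimally ramified (\cite[Exemple 3.19]{ri}, see also \cite[Subsection 1.5]{lr}).
We apply Theorem \ref{thmmin} and Lemma \ref{lemorbit} (2).
\end{proof}

\begin{cor}
Let the assumptions be as in Theorem \ref{thmmin}.
\begin{enumerate}
\item The series $\xi$ converges for $v(z)>r$ and diverges for $v(z)=r$.
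\item The non-zero elements of $z\cO[[z]]$ commuting with $f$ are exactly the $f^{a}$ with $a\in G$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) This follows from Proposition \ref{proplog}.

(2) Let $g$ be such an element.
It commutes with every $f^{a}$, it maps $\Per(f)$ into itself, and its fibers in $B_{r}$ are finite.
Hence $g(\Lambda)$ is an infinite orbit in the closure of $\Per(f)$, and $g(\Lambda)=\Lambda$ by Theorem \ref{thmequi} (2).
Thus $g$ agrees with some $f^{a}$ at one point of $\Lambda$, and then at all of them.
The series $g-f^{a}$ has infinitely many zeros in $B_{r}$, so it is zero.
\end{proof}

\subsection{Galois action on the limit orbit}

We keep the assumptions of Theorem \ref{thmmin} and suppose that $q=1$.
Let $E\subset K$ be a closed subfield with $v(E^{\times})=\Z$ and with perfect residue field, containing the coefficients of $f$.
Let $E^{\mathrm{sep}}$ be its separable closure in $K$, and let $G_{E}=\Gal(E^{\mathrm{sep}}/E)$.

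By Weierstrass preparation, $\Pi_{n}$ is the set of roots of a separable polynomial over $E$.
The group $G_{E}$ acts by isometries on the closure of $E^{\mathrm{sep}}$, and this action commutes with $f$.
It preserves each $\Pi_{n}$, and hence $\Lambda$.
We thus obtain characters
\[
\chi_{n}\colon G_{E}\to\Z/p^{n}\Z,\qquad \chi\colon G_{E}\to\Z_{p}
\]
such that $\sigma\in G_{E}$ acts as $f^{\chi_{n}(\sigma)}$ on $\Pi_{n}$ and as $f^{\chi(\sigma)}$ on $\Lambda$.

\begin{lem}
\label{lemroot}
Let $x\in E^{\mathrm{sep}}$ have degree $p$ over $E$, with $v(x)\notin\Z$.
Suppose that $v(x-x')\ge d$ for all conjugates $x'$ of $x$.
Then there exists $w\in E^{1/p}$ with $v(x-w)\ge\kappa d+v(x)/p$.
\end{lem}

\begin{proof}
Let $P=z^{p}+\sum_{i<p}c_{i}z^{i}$ be the minimal polynomial of $x$.
We have $v(P'(x))\ge(p-1)d$.
The non-zero terms $ic_{i}x^{i-1}$ of $P'(x)$ have distinct valuations modulo $\Z$.
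Hence $v(c_{i}x^{i})\ge(p-1)d+v(x)$ for $0<i<p$, and the same bound holds for $v(x^{p}+c_{0})$.
We take $w=(-c_{0})^{1/p}$.
\end{proof}

\begin{thm}
\label{thmgal}
Let the notation be as above.
\begin{enumerate}
\item We have $\chi\equiv\chi_{n}\bmod p^{n-1}$ for $n\ge 1$.
In particular, $\chi$ is continuous.
\item Suppose that $\beta=v(\lambda-1)$ is prime to $p$.
Then $\chi$ and all $\chi_{n}$ are surjective on the inertia subgroup of $G_{E}$.
Consequently, $E(\Pi_{n})/E$ is cyclic and totally ramified of degree $p^{n}$, the character $\chi$ defines a totally ramified $\Z_{p}$-extension, and every point of $\Lambda$ is transcendental over $E$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $x\in\Lambda$ and $y\in\Pi_{n}$ with $v(x-y)=t_{n}$, and let $\sigma\in G_{E}$.
Applying the isometries $\sigma$ and $f^{\chi(\sigma)}$, we see that both $f^{\chi_{n}(\sigma)}(y)$ and $f^{\chi(\sigma)}(y)$ lie in $B(\sigma(x),t_{n})$.
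By (\ref{eqbetween}), the valuation of their difference is greater than $d_{n-2}$.
The congruence follows from Lemma \ref{lemorbit} (1) and Theorem \ref{thmmin} (3).

(2) Since $r=(p-1)\beta/p\notin\Z$, the character $\chi_{1}$ is surjective on inertia.
By (1), it suffices to prove the same for $\chi_{2}$.
Suppose that this fails.
After replacing $E$ by the maximal unramified subextension of $E(\Pi_{2})$, we have $[E(\Pi_{2}):E]\le p$.
Take $x_{1}\in\Pi_{1}$ and $x_{2}\in\Pi_{2}$ with
\[
v(x_{1}-x_{2})=t_{1}=r\Bigl(2-\frac{2}{p}\Bigr).
\]
Both points have valuation $r\notin\Z$, so both have degree $p$ over $E$.
By Lemma \ref{lemorbit} (1), two points of $\Pi_{1}$, or two points of $\Pi_{2}$, differ by an element of valuation $\ge d_{0}=2r$.
Lemma \ref{lemroot} gives $w_{1},w_{2}\in E^{1/p}$ with
\[
v(x_{i}-w_{i})\ge r\Bigl(2-\frac{1}{p}\Bigr)>t_{1}\qquad (i=1,2).
\]
Hence $v(w_{1}-w_{2})=t_{1}=2(p-1)^{2}\beta/p^{2}$.
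As $p$ is odd and does not divide $\beta$, this number is not in the value group $p^{-1}\Z$ of $E^{1/p}$, which is a contradiction.

Finally, every point of $\Lambda$ has an infinite orbit under $G_{E}$, so it is not algebraic over $E$.
\end{proof}

\begin{exa}
Let $E=\mathbf{F}_{3}((T))$ with $v(T)=1$, and let $f=(1+T)z+z^{2}$.
Then $r=2/3$.
For the cycles of periods $3$, $9$, and $27$ in $D$, the values of $v(\mu_{n}-1)$ are $4$, $20$, and $100$, and the values of $t_{n}$ are $8/9$, $16/9$, and $56/9$.
These cycles generate cyclic totally ramified extensions of $E$ of degrees $3$, $9$, and $27$.
\end{exa}

\begin{thebibliography}{99}

\bibitem[HY]{hy}
M.\ Herman and J.-C.\ Yoccoz,
Generalizations of some theorems of small divisors to non-Archimedean fields,
Geometric dynamics (Rio de Janeiro, 1981), Lecture Notes in Math.\ 1007, Springer, 1983, 408--447.

\bibitem[Ke]{ke}
K.\ Keating,
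Automorphisms and extensions of $k((t))$,
J.\ Number Theory 41 (1992), 314--321.

\bibitem[LS]{ls}
F.\ Laubie and M.\ Sa\"{\i}ne,
Ramification of some automorphisms of local fields,
J.\ Number Theory 72 (1998), 174--182.

\bibitem[Li]{li}
K.-O.\ Lindahl,
On Siegel's linearization theorem for fields of prime characteristic,
Nonlinearity 17 (2004), 745--763.

\bibitem[LR]{lr}
K.-O.\ Lindahl and J.\ Rivera-Letelier,
Optimal cycles in ultrametric dynamics and minimally ramified power series,
Compos.\ Math.\ 152 (2016), 187--222; arXiv:1311.4478.

\bibitem[Lu]{lu}
J.\ Lubin,
Nonarchimedean dynamical systems,
Compositio Math.\ 94 (1994), 321--346.

\bibitem[MV]{mv}
P.\ Morton and F.\ Vivaldi,
Bifurcations and discriminants for polynomial maps,
Nonlinearity 8 (1995), 571--584.

\bibitem[Re]{re}
R.\ Ren,
Non-linearizability of power series over complete non-Archimedean fields of positive characteristic,
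arXiv:2001.11601.

\bibitem[Ri]{ri}
J.\ Rivera-Letelier,
Dynamique des fonctions rationnelles sur des corps locaux,
Ast\'{e}risque 287 (2003), 147--230.

\bibitem[Se]{se}
S.\ Sen,
On automorphisms of local fields,
Ann.\ of Math.\ (2) 90 (1969), 33--46.

\bibitem[Wi]{wi}
J.-P.\ Wintenberger,
Automorphismes des corps locaux de caract\'{e}ristique $p$,
J.\ Th\'{e}or.\ Nombres Bordeaux 16 (2004), 429--456.

\end{thebibliography}

\end{document}
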